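\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mumax}{\mu_{\max}}
\newcommand{\mumin}{\mu_{\min}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title{A short proof of the Maslov index bound\\ for Hofer's distance on diameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Humili\`ere's bound for the Hofer distance between two diameters of the disk in terms of Maslov indices. It uses one Liouville flow and a winding number estimate, and it halves the multiplicative constant.
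\end{abstract}

\section{Introduction and result}

The purpose of this note is to simplify the proof of the main theorem of \cite{humiliere}. The setting comes from \cite{khanevsky}. The open unit disk $D\subset\R^2=\C$ carries the form $\omega=\frac1\pi dx\wedge dy$, and $|A|$ denotes the $\omega$-area of a set $A$. The interval $L_0=(-1,1)$ cuts $D$ into the halves $D^\pm=D\cap\{\pm y\geq0\}$, each of area $\frac12$. Hamiltonians have compact support in $D$, and $\phi_H^t$ is the flow of the vector field given by $\omega(X_H,\cdot)=dH$. A \emph{diameter} is a curve of the form $\phi_H^1(L_0)$. Writing $\osc=\max-\min$, the \emph{Hofer distance} between two diameters is
$$d(L,L')=\inf\left\{\int_0^1\osc H_t\,dt\ \Big|\ \phi_H^1(L)=L'\right\}.$$

Orient a diameter $L$ from $-1$ to $1$. It is called \emph{transverse} to $L_0$ if
$$L\cap L_0=(-1,x_0]\cup\{x_1,\ldots,x_N\}\cup[x_{N+1},1),$$
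where $x_1,\ldots,x_N$ are transverse crossings, numbered along $L$. For $0\leq i\leq N$, let $a_i$ be the arc of $L$ from $x_i$ to $x_{i+1}$, and let $B_i$ be the closed region enclosed by $a_i$ and the segment of $L_0$ with the same endpoints. These regions lie alternately in the two halves of $D$. Put $\delta_i=1$ if $a_i$ runs counterclockwise around $B_i$, that is, rightwards in $D^-$ or leftwards in $D^+$, and put $\delta_i=-1$ otherwise. As in \cite{humiliere}, the \emph{Maslov index} is defined by
$$\mu(x_1)=0,\qquad \mu(x_j)=\delta_1+\cdots+\delta_{j-1}\quad(2\leq j\leq N).$$
Its extreme values are denoted by $\mumin$ and $\mumax$, and $g=\mumax-\mumin$ is the \emph{index gap}. If $N\geq2$, then $g\geq1$.

\begin{theo}[Humili\`ere]\label{main}
If $L$ is a diameter transverse to $L_0$ and $N\geq2$, then
$$d(L,L_0)\leq\mumax-\mumin-\frac12.$$
\end{theo}

\begin{remark}
Our proof also gives $d(L,L_0)\leq\frac12(g+1)$, which is strictly better for $g\geq3$. It does not reach the multiplicative constant $\frac14$ suggested by Khanevsky (see the introduction of \cite{humiliere}).
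\end{remark}

The proof in \cite{humiliere} removes the crossings of extreme index one at a time. Most of the work goes into arranging these removals so that their costs add up correctly. Khanevsky's earlier bound $d(L,L_0)\leq\frac N8+1$ \cite{khanevsky} is also proved by successive removals. A related upper bound for curves in the cylinder, in terms of barcodes, is due to Dietzsch \cite{dietzsch}.

Here we move the whole curve at once. The action of $x_j$ is the integral over $D$ of a winding number, which we bound by the Maslov index (Section \ref{winding}). A Liouville flow then shows that $d(L,L_0)$ is at most the largest difference of two actions (Section \ref{contracting}). These two facts prove the theorem for $g\geq2$. For $g=1$ there are only two intersection patterns, and we treat them directly (Section \ref{end}).

The tools are classical. Lemma \ref{turns} uses the secant argument from Hopf's proof of the Umlaufsatz \cite{hopf}. Shrinking exact Lagrangians by a Liouville flow is a familiar device (see for instance \cite{biran-cornea}), and the way this rescales Hofer's distance is discussed in \cite{bisgaard}. For graphs of exact forms, the bound of Proposition \ref{action} is the easy half of a formula of Milinkovi\'c \cite{milinkovic}. The exchanges of area used for $g=1$ are simple relatives of the moves in \cite{khanevsky,humiliere}.

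\section{Winding numbers and the Maslov index}\label{winding}

Let $L$ be transverse to $L_0$, with $N\geq1$. Reflection in $L_0$ preserves $d$ and changes the sign of $\mu$. We may therefore assume from now on that $a_0\subset D^-$, so that $\delta_0=1$. For $0\leq j\leq N$, define
$$w_j=\sum_{0\leq i<j}\delta_i\mathbf 1_{B_i}=w_j^++w_j^-,$$
where $w_j^\pm$ collects the terms with $B_i\subset D^\pm$. Let $S=(x_0,1)\setminus\{x_1,\ldots,x_{N+1}\}$. For $z\in S$, the integer $w_j(z)$ counts the half-turns that $L$ makes around $z$ between $x_0$ and $x_j$.

\begin{lemma}\label{turns}
For $z\in S$ and $0\leq j\leq N$, we have $\mumin\leq w_j(z)\leq\mumax+1$.
\end{lemma}

\begin{proof}
Let $k=w_j(z)$. The case $k=0$ follows from $\mu(x_1)=0$. Suppose $k\neq0$, and replace $j$ by the first index giving the value $k$. We show that $k$ equals $\mu(x_j)$ or $\mu(x_j)+1$.

This assertion depends only on the order of $z$ and the $x_i$ on the real line. So we may suppose that $z=0$ and that $x_0<-|x_i|$ for all $i\geq1$. Replace each of $a_0,\ldots,a_{j-1}$ by the semicircle with the same endpoints, on the same side of the axis. Two arcs on the same side are disjoint, so their endpoints do not interlace and their semicircles are disjoint too. We obtain a simple $C^1$ curve $\gamma:[0,T]\to\C\setminus\{0\}$ from $x_0$ to $x_j$, parametrized by length.

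Write $\gamma=x_0e^{\Gamma}$ with $\Gamma(0)=0$. Then $\Gamma$ is a simple regular $C^1$ curve with $\re\Gamma\leq0$ and $\im\Gamma(T)=k\pi$. As $\gamma$ meets the axis only at the $x_i$, the choice of $j$ ensures that $\im\Gamma$ does not reach $k\pi$ before time $T$. The tangent of $\gamma$ starts downwards and turns by $\pi\delta_i$ along the $i$-th semicircle, hence by $\pi(\mu(x_j)+1)$ in total. Since $\Gamma'=\gamma'/\gamma$, the argument of $\Gamma'$ varies continuously from $\frac\pi2$ to
$$\Theta=\frac\pi2+\pi\bigl(\mu(x_j)+1-k\bigr).$$

The secant $\frac{\Gamma(t)-\Gamma(s)}{t-s}$, extended by $\Gamma'(t)$ for $s=t$, is continuous and nonzero on the triangle $0\leq s\leq t\leq T$. It therefore has a continuous argument $\theta(s,t)$ with $\theta(0,0)=\frac\pi2$ and $\theta(T,T)=\Theta$. On the side $s=0$ the secant has nonpositive real part, so $\theta$ stays in $[\frac\pi2,\frac{3\pi}2]$. On the side $t=T$, for $s<T$, its imaginary part has the sign of $k$. Hence $\theta$ stays in $[0,\pi]$ on that side if $k>0$, and in $[\pi,2\pi]$ if $k<0$. In the first case $\Theta=\frac\pi2$ and $k=\mu(x_j)+1$. In the second case $\Theta=\frac{3\pi}2$ and $k=\mu(x_j)$.
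\end{proof}

\begin{lemma}\label{areas}
For $0\leq j\leq N$, we have
$$\frac{\mumin}2\leq\sum_{0\leq i<j}\delta_i|B_i|\leq\frac{\mumax+1}2.$$
\end{lemma}

\begin{proof}
For $z\in S$, the difference $w_j^-(z)-w_j^+(z)$ is the number of rightward jumps of the sequence $x_0,\ldots,x_j$ over $z$, minus the number of leftward jumps. It is thus $0$ or $1$, so that $w_j^+(z)=\lfloor w_j(z)/2\rfloor$ and $w_j^-(z)=\lceil w_j(z)/2\rceil$. By Lemma \ref{turns}, on $S$ we have
$$\left\lfloor\frac{\mumin}2\right\rfloor\leq w_j^+\leq\left\lfloor\frac{\mumax+1}2\right\rfloor,\qquad
\left\lceil\frac{\mumin}2\right\rceil\leq w_j^-\leq\left\lceil\frac{\mumax+1}2\right\rceil.$$

Every value of $w_j^\pm$ on $D^\pm$ is also attained on $S$. Indeed, the regions $B_i\subset D^\pm$ containing a given point are nested. If $B_m$ is the smallest, a point of $S\cap B_m$ close to $x_m$ lies in exactly the same regions of $D^\pm$. If there is no such region, take a point of $(x_{N+1},1)$.

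We may therefore integrate the first pair of inequalities over $D^+$ and the second over $D^-$. Their sum gives the lemma, because $|D^\pm|=\frac12$ and $\lfloor n/2\rfloor+\lceil n/2\rceil=n$ for every integer $n$.
\end{proof}

\section{Contracting a diameter}\label{contracting}

We begin with the standard estimate for the cost of an isotopy of curves (compare \cite{usher}).

\begin{lemma}\label{cost}
Let $\gamma_t:(-1,1)\to D$, $t\in[0,1]$, be a smooth family of embeddings, and let $F_t$ be a smooth family of functions with
$$\omega(\partial_t\gamma_t,\partial_s\gamma_t)=\partial_sF_t.$$
Assume that $\gamma_t(s)=(s,0)$ and $F_t(s)=0$ for $s$ near $\pm1$, uniformly in $t$. If the image of $\gamma_0$ is a diameter, then so is the image of $\gamma_1$, and their distance is at most $\int_0^1\osc F_t\,dt$.
\end{lemma}

\begin{proof}
Extend $F_t\circ\gamma_t^{-1}$ to a tubular neighbourhood of the curve, constantly along the fibres, and multiply by a cutoff with values in $[0,1]$. As $F_t$ takes the value $0$, this gives a Hamiltonian with $H_t\circ\gamma_t=F_t$ and $\osc H_t=\osc F_t$. We have $\omega(X_{H_t}-\partial_t\gamma_t,\partial_s\gamma_t)=0$, so $X_{H_t}-\partial_t\gamma_t$ is tangent to the curve. Hence $\phi_H^t$ carries the image of $\gamma_0$ to that of $\gamma_t$.
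\end{proof}

The form $\lambda=-\frac1\pi y\,dx$ is a primitive of $\omega$ and vanishes at the points of $L_0$. The \emph{action} of a diameter $L$ is the primitive $f:L\to\R$ of $\lambda|_L$ that vanishes near the left end. Since $L$ bisects the area of $D$, Stokes' formula shows that $f$ vanishes near the right end as well. If $L$ is transverse to $L_0$, the same formula gives
\begin{equation}\label{stokes}
f(x_j)=\sum_{0\leq i<j}\delta_i|B_i|.
\end{equation}

\begin{prop}\label{action}
For every diameter $L$,
$$d(L,L_0)\leq\max_{L\cap L_0}f-\min_{L\cap L_0}f.$$
\end{prop}

\begin{proof}
Let $m$ and $M$ be the minimum and maximum in the statement, and let $\eps>0$. Choose a smooth function $\chi:\R\to[m-\eps,M+\eps]$ equal to the identity near $[m,M]$, and put $u=\chi\circ f$. The function $u-f$ has compact support in $L\setminus L_0$, so it extends to a smooth function $h$ with compact support in $D\setminus L_0$. The primitive $\lambda'=\lambda+dh$ of $\omega$ then satisfies $\lambda'|_L=du$.

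Consider the vector field $Z=-y\,\partial_y-X_h$, for which $\omega(Z,\cdot)=-\lambda'$. It vanishes on $L_0$, and it does not increase $x^2+y^2$ outside the support of $h$. Its flow is therefore defined for all $t\geq0$, and consists of embeddings $\psi_t:D\to D$ fixing $L_0$ pointwise. By Cartan's formula,
$$\psi_t^*\lambda'=e^{-t}\lambda',\qquad\psi_t^*\omega=e^{-t}\omega.$$

Let $\gamma$ parametrize $L$, with $\gamma(s)=(s,0)$ near the ends, and put $\gamma_t=\psi_t\circ\gamma$. Then
$$\omega(\partial_t\gamma_t,\partial_s\gamma_t)=-\lambda'(\partial_s\gamma_t)=-e^{-t}\partial_s(u\circ\gamma).$$
By Lemma \ref{cost}, $\psi_1(L)$ is a diameter and
\begin{equation}\label{first}
d(L,\psi_1(L))\leq(1-e^{-1})\osc u.
\end{equation}

Now let $G$ be any Hamiltonian with $\phi_G^1(L)=L_0$. The Hamiltonian $e^{-1}G_t\circ\psi_1^{-1}$, extended by zero outside $\psi_1(D)$, generates $\psi_1\circ\phi_G^t\circ\psi_1^{-1}$ on $\psi_1(D)$. Its time-one map sends $\psi_1(L)$ to $\psi_1(L_0)=L_0$. Hence
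\begin{equation}\label{second}
d(\psi_1(L),L_0)\leq e^{-1}d(L,L_0).
\end{equation}
The distance $d(L,L_0)$ is finite by the definition of a diameter. So \eqref{first}, \eqref{second} and the triangle inequality give $d(L,L_0)\leq\osc u\leq M-m+2\eps$.
\end{proof}

\section{Proof of the theorem}\label{end}

The values of $f$ on $L\cap L_0$ are $f(x_0)=0,f(x_1),\ldots,f(x_N)$. Proposition \ref{action}, formula \eqref{stokes} and Lemma \ref{areas} thus give
$$d(L,L_0)\leq\frac{g+1}2.$$
For $g\geq2$ this is at most $g-\frac12$, as required.

It remains to show that $d(L,L_0)\leq\frac12$ when $g=1$. In this case the signs $\delta_1,\ldots,\delta_{N-1}$ alternate. The arcs also alternate between $D^+$ and $D^-$, so the sequence $x_1,\ldots,x_N$ is monotone on $L_0$.

\medskip
\noindent\emph{The increasing case.} The regions $B_i$ have disjoint interiors, and $\delta_i=1$ exactly for those in $D^-$. By \eqref{stokes}, for $j<k$ the difference $f(x_k)-f(x_j)$ is the area of a subset of $D^-$ minus the area of a subset of $D^+$. Its absolute value is at most $\frac12$, and Proposition \ref{action} concludes.

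\medskip
\noindent\emph{The decreasing case.} Here
\begin{equation}\label{order}
x_0<x_N<\cdots<x_1<x_{N+1}.
\end{equation}
The endpoints of $a_0$ and $a_N$ interlace, so $a_N\subset D^+$ and $N$ is odd. Since $|B_N|<\frac12$, it suffices to prove that
\begin{equation}\label{claim}
d(L,L_0)\leq|B_N|
\end{equation}
for every transverse diameter with $a_0\subset D^-$, with $N$ odd and with the order \eqref{order}. We use induction on $N$. For $N=1$ the actions on $L\cap L_0$ are $0$ and $|B_1|$, and \eqref{claim} follows from Proposition \ref{action}.

For the inductive step, call \emph{exchange of size $\sigma$} an isotopy that pushes one compact subarc of $L$ to its left and a disjoint one to its right, across disjoint regions of area $\sigma$. Run both pushes so that they sweep area at the constant rate $\sigma$. The function $F_t$ of Lemma \ref{cost} then goes monotonically from $0$ to $\pm\sigma$ along one subarc, returns monotonically to $0$ along the other, and is locally constant elsewhere. An exchange thus produces a diameter at distance at most $\sigma$ from $L$.

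Let $N\geq3$. By \eqref{order}, the regions $B_1,B_3,\ldots,B_{N-2}$ are pairwise disjoint and contained in $B_N$. Let $R$ be the interior of their complement in $B_N$, and let $c=|R|>0$. Both $R$ and the interior of $B_1$ are Jordan domains disjoint from $L\cup L_0$. They are adjacent along $a_1$, so they lie on opposite sides of $L$.

If $|B_1|>c/2$, make an exchange of size $c/2$ that pushes part of $a_1$ into the interior of $B_1$ and part of $a_N$ into $R$. This lowers both $|B_1|$ and $|B_N|$ by $c/2$, and changes neither $c$ nor the crossings. After finitely many such exchanges, $|B_1|\leq c/2$. Now make one more exchange, of size slightly larger than $|B_1|$ and smaller than $c$: push an arc slightly longer than $a_1$ across $B_1$ and just below $L_0$, while pushing part of $a_N$ into $R$. This removes $x_1$ and $x_2$, creates no crossing, and merges $a_0,a_1,a_2$ into one arc in $D^-$.

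The induction hypothesis applies to the resulting diameter $L'$, which has $N-2$ crossings. If $\Sigma$ is the total size of the exchanges, the last region of $L'$ has area $|B_N|-\Sigma$, where $B_N$ refers to the original curve. Therefore
$$d(L,L_0)\leq d(L,L')+d(L',L_0)\leq\Sigma+(|B_N|-\Sigma)=|B_N|.$$
This proves \eqref{claim}, and with it Theorem \ref{main}.\qed

\begin{remark}
In \cite[Section 4]{humiliere}, diameters with $g=1$ are described as graphs, up to a map preserving the axis. This describes the increasing case only. The decreasing case also occurs: the order $x_3<x_2<x_1$ gives the indices $0,1,0$.
\end{remark}

\end{document}
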